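\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\def\G{\mathrm G}
\def\K{\mathrm K}
\def\M{\mathrm M}
\def\A{\mathrm A}
\def\N{\mathrm N}
\def\Sp{\mathrm{Sp}}
\def\Og{\mathrm O}
\def\GL{\mathrm{GL}}
\def\g{\mathfrak g}
\def\Wv{\mathsf W}
\def\V{\mathsf V}
\def\Dsf{\mathsf D}
\def\Ca{\mathcal C}
\def\Ss{\mathcal S}
\def\Po{\mathcal P}
\def\Fo{\mathcal F}
\def\Rr{\mathcal R}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Resonances for arbitrary dual pairs]{Resonances of the Capelli operators for arbitrary reductive dual pairs}
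\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\G,\G')$ be any irreducible real reductive dual pair, and let $\Ca^+$ be the Capelli operator given by the Casimir element in the Weil representation. We prove that the resolvent of $\Ca^+$, acting on the whole Schwartz space, continues analytically along every path that avoids a discrete subset of the real line. Its singularities are built from half-integral powers and logarithms. Its resonance representations have finite length, and their irreducible quotients are in Howe's correspondence. Logarithms do occur, and there are resonances in every rank. For $(\Sp_2(\R),\Og_{p,q})$ we determine all resonances and resonance representations. If $pq$ is even, all but finitely many of the poles off the physical sheet are double, and the representations there are not semisimple.
\end{abstract}

\maketitle
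\tableofcontents

\section{Introduction}

The resolvent of a self-adjoint operator cannot be continued through the continuous spectrum as a family of bounded operators. Its matrix coefficients between well-behaved vectors often can. The poles that then appear are called resonances. For a Schr\"odinger operator they describe the metastable states; see \cite{DZ19}. If the operator commutes with a group, the range of each residue is a representation of that group, and one wants to know these representations as well as the poles.

This program was first carried out for the Laplacian on Riemannian symmetric spaces of rank one \cite{MW00,HP09}. In higher rank the resolvent continues across the spectrum, with a logarithmic branch point if the rank is even \cite{MV05,Str05}, and resonances have been computed for many spaces of rank two; see for instance \cite{HPP}. Frahm and Spilioti \cite{FS} treated the pseudo-Riemannian hyperbolic spaces, where they found some double poles, and Roby \cite{Rob} treated the three-dimensional anti-de Sitter space.

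Bramati, Pasquale and Przebinda \cite{BPP} posed the problem for the Weil representation $\omega$ and a reductive dual pair $(\G,\G')$. The Laplacian is replaced by a Capelli operator $\Ca^+$, which is the image of the Casimir element up to a sign and a shift. They treated $(\Og_{1,1},\Sp_2(\R))$ and $(\Sp_2(\R),\Og_{p,p})$, $p\ge2$. For the latter pair they test the continuous part of $(\Ca^+-z^2)^{-1}$ on $C_c^\infty(\mathsf X^{\max})$, where $\mathsf X^{\max}$ is the set of $2\times p$ matrices of rank two. They find simple poles at $z=-in$, $n=0,1,2,\dots$, and decompose the residues. One summand is $\V_n\otimes(\V_n)'$ with $\dim\V_n=n$, and the structure of $(\V_n)'$ is left open. Their test space is tied to the stable range and is not preserved by $\G'$.

We consider all irreducible dual pairs, of type I or II, with no condition on ranks or signatures. Our test space is the Schwartz space $\Ss$ of smooth vectors of $\omega$, which is preserved by both groups. Theorem \ref{thm:general} says that $R(\zeta)=(\Ca^+-\zeta)^{-1}:\Ss\to\Ss'$ continues along every path avoiding a closed discrete set $\Sigma\subseteq(-\infty,0]$, and that near $\zeta_0\in\Sigma$ every branch has a convergent expansion
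\begin{equation}\label{expansion}
R(\zeta)=\sum_{k=0}^{k_0}\sum_{j=j_0}^\infty A_{j,k}\,(\zeta-\zeta_0)^{j/2}\log^k(\zeta-\zeta_0)\,.
\end{equation}
The coefficient of each non-holomorphic term has a range of finite length, whose irreducible quotients are in Howe's correspondence. The logarithms cannot be removed from this statement: they occur for $(\Sp_{2n}(\R),\Og_{p,p})$ as soon as $p\ge2n\ge4$ (Proposition \ref{pro:log}). We do not determine, for a general pair, which points of $\Sigma$ are resonances, but we exhibit infinitely many in every rank (Proposition \ref{pro:GL}).

For $(\Sp_2(\R),\Og_{p,q})$ with $p,q\ge1$ and $p+q\ge3$ we obtain the complete answer (Theorems \ref{thm:poles} and \ref{thm:residues}). The poles of $(\Ca^+-z^2)^{-1}$ with $\Im z\le0$ are the points $z=-i\nu$ with $0\le\nu\in\frac{p+q}2+\ZZ$. Such a pole is double exactly when $pq$ is even and $\nu\ge\frac{p+q}2-1$. At a simple pole the resonance representation is a direct sum of modules in Howe's correspondence. At a double pole it has an indecomposable summand with three layers, and it has a composition factor outside the correspondence. This already happens for $p=q$ even, where the smaller test space of \cite{BPP} detects only simple poles. Corollary \ref{cor:Vn} gives the structure of $(\V_n)'$.

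Several ingredients are borrowed. The decomposition of $\omega$ by Harish-Chandra's Plancherel formula for the smaller member is due to Howe in the stable range (see \cite[Section 4]{BPP}) and to Sakellaridis \cite{Sak} in general. The matrix coefficients of $\omega$ were studied on a compactification by He \cite{He}. We continue the spectral densities by the method of Atiyah \cite{Ati} and Bernstein--Gelfand \cite{BG}. Expansions like \eqref{expansion} go back to Nilsson \cite{Nil}, and section \ref{sec:means} adapts arguments familiar from the study of period integrals; compare \cite{Aom,Mal}. For $\Sp_2(\R)$, the spectral decomposition on each isotypic space of $\Og_p\times\Og_q$ is known \cite{Rep,GK}, and we follow the method of Howe and Tan \cite{HT} in passing between these spaces.

Section \ref{sec:means} contains the complex analysis. Section \ref{sec:general} applies it to an arbitrary dual pair. Section \ref{sec:examples} treats two families of higher rank, and section \ref{sec:SL2} the pair $(\Sp_2(\R),\Og_{p,q})$. Throughout, $\NN=\{0,1,2,\dots\}$.

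\section{Abstract spectral densities}\label{sec:means}

Let $r\ge1$. On $\CC^r$ let $Q(\lambda)=\lambda\cdot\lambda$ be the standard quadratic form and $\BB_c$ the open hermitian ball of radius $c$ about $0$. For a function $f$ on $\R^r$ set
\[
S_f(t)=\tfrac12\,t^{r/2-1}\int_{S^{r-1}}f(\sqrt t\,\theta)\,d\theta\qquad(t>0)\,,
\]
so that $\int_{\R^r}f\,\psi(Q)\,d\lambda=\int_0^\infty\psi S_f\,dt$. Clearly $S_{g(Q)f}=gS_f$. If $f$ is smooth and $\xi$ is a smooth complex vector field, integration by parts gives
\begin{equation}\label{parts}
\frac d{dt}S_{(\xi Q)f}=S_{\dv(f\xi)}\,.
\end{equation}

Fix a finite set $\mathcal A$ of affine functions of the form
\begin{equation}\label{ell}
\ell(\lambda)=\alpha\cdot\lambda-i\tau\qquad(\alpha\in\R^r\setminus\{0\},\ \tau\in\R\setminus\{0\})\,.
\end{equation}
A \emph{flat} is a non-empty intersection of some of their zero sets; $\CC^r$ is a flat too. Each flat can be written as $L=iy_L+L_0\otimes\CC$, with $L_0\subseteq\R^r$ a subspace and $y_L\in L_0^\perp$. Set $t_L=Q(iy_L)=-|y_L|^2$.

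We say that a germ is \emph{of class $\mathcal N$} on a disc if it continues along every path in the disc that avoids the points $t_L$, and if every branch has a convergent expansion
\begin{equation}\label{nilsson}
\sum_{k=0}^{k_0}\sum_{j=j_0}^\infty a_{j,k}(t-t_0)^{j/2}\log^k(t-t_0)
\end{equation}
near each point $t_0$ of the disc. A term, or its coefficient, is \emph{regular} if $k=0$ and $j\in2\NN$, and \emph{singular} otherwise. The class $\mathcal N$ contains the functions $(t-t_L)^{\pm1/2}$ and is closed under sums, products, derivatives and primitives.

\begin{lem}\label{lem:master}
Let $\ell_1,\dots,\ell_k\in\mathcal A$ have linearly independent linear parts, and write $\ell^m=\prod\ell_j^{m_j}$. For every $m\in\NN^k$, the function $S_{\ell^{-m}}$ is of class $\mathcal N$ on $\CC$.
\end{lem}

\begin{proof}
We use induction on $|m|=\sum m_j$. The function $S_1$ is a multiple of $t^{r/2-1}$. If $m\ne0$, we may assume that all $m_j$ are positive. Let $L$ be the common zero set of the $\ell_j$. The function
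\[
\ell_L(\lambda)=y_L\cdot(\lambda-iy_L)
\]
vanishes on $L$, so it is a linear combination of the $\ell_j$. The Euler field $\xi=(\lambda-iy_L)\cdot\partial_\lambda$ satisfies $\xi Q=2(Q-t_L)-2i\ell_L$ and $\dv(\ell^{-m}\xi)=(r-|m|)\ell^{-m}$. By \eqref{parts}, $S=S_{\ell^{-m}}$ solves
\[
2(t-t_L)S'+(2-r+|m|)S=2i\,\frac d{dt}S_{\ell_L\ell^{-m}}\,.
\]
The right-hand side is of class $\mathcal N$ by induction. Multiply by $(t-t_L)^{(|m|-r)/2}$ and integrate.
\end{proof}

Now fix $c>0$ and a product $P$ of powers of elements of $\mathcal A$. Let $\Fo=P^{-1}\mathcal O(\BB_{3^rc})$, with the topology of $\mathcal O(\BB_{3^rc})$, and let $\Delta$ be the disc $|t|<c^2$.

\begin{lem}\label{lem:finite}
There are finitely many functions $\Phi_i$ of class $\mathcal N$ on $\CC$ and continuous linear maps $\Fo\ni f\mapsto g_i^f\in\mathcal O(\Delta)$ such that $S_f=\sum_ig_i^f\Phi_i$ on $(0,c^2)$.
\end{lem}

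\begin{proof}
Suppose that the distinct factors $\ell_j$ of a denominator have dependent linear parts. Then, after renumbering, there is an identity $1=\sum_jb_j\ell_j$ or $1=\sum_{j>1}b_j\ell_j/\ell_1$. Multiplying by a high power of it, we get a sum of fractions with fewer distinct factors in their denominators. So it suffices to treat $f=h\ell^{-m}$, where $\ell_1,\dots,\ell_k$ are as in Lemma \ref{lem:master}, $k\le r$, and $h\in\mathcal O(\BB_C)$ with $C=3^kc$. We use induction on $k$. All the operations below are linear and continuous in $h$.

If $k=0$, the average of $h$ over $\Og_r$ is $g(Q)$ with $g\in\mathcal O(\Delta)$, and $S_h=gS_1$.

Let $k\ge1$, and let $L$ and $\ell_L$ be as in the previous proof. The induction hypothesis applies to $h_\beta\ell^{\beta-m}$ whenever $h_\beta\in\mathcal O(\BB_{C/3})$ and $\beta_j\ge m_j$ for some $j$. In particular it applies when $|\beta|=|m|$.

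If $|y_L|\ge C/3$, then $\ell_L$ has no zero in $\BB_{C/3}$. We write $h=(h\ell_L^{-|m|})\ell_L^{|m|}$, expand the last factor, and are done.

Suppose that $|y_L|<C/3$. The orthogonal group of $L_0$ preserves the $\ell_j$, so we may average $h$ over it without changing $S_f$. Use the coordinates $(\ell_1,\dots,\ell_k,w)$, where $w$ is the component of $\lambda$ in $L_0\otimes\CC$. The Taylor coefficients of $h$ in the $\ell_j$ along $L$ are invariant functions of $w$. Hence they have the form $g(Q(w))$, with $g$ holomorphic on the disc of radius $C^2-|y_L|^2$ (and constant if $L_0=0$). The function $g(Q(\lambda)-t_L)$ is invariant and agrees with $g(Q(w))$ on $L$. It is holomorphic near $L\cap\BB_C$ and on $\BB_{C/2}$, because $C^2/4+2|y_L|^2<C^2$. Removing the Taylor coefficients in order of increasing degree, we obtain
\[
h=\sum_{|\beta|<|m|}\ell^\beta g_\beta(Q-t_L)+h_1\,,
\]
where $h_1\in\mathcal O(\BB_{C/2})$ vanishes to order $|m|$ along $L$. For $\lambda\in\BB_{C/3}$, the segment from $iy_L+w$ to $\lambda$ lies in $\BB_{C/2}$. Taylor's formula on this segment gives $h_1=\sum_{|\beta|=|m|}\ell^\beta h_\beta$ with $h_\beta\in\mathcal O(\BB_{C/3})$, so induction applies to $h_1\ell^{-m}$. The other terms contribute $g_\beta(t-t_L)S_{\ell^{\beta-m}}(t)$. They are covered by Lemma \ref{lem:master} if $\beta_j<m_j$ for all $j$, and by induction otherwise.
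\end{proof}

\begin{lem}\label{lem:local}
Fix $t_0\in\Delta$ and a path of continuation to a neighborhood of $t_0$. Each singular coefficient of $S_f$ at $t_0$ depends only on a finite jet of $Pf$ at the points $iy_L$ with $t_L=t_0$.
\end{lem}

\begin{proof}
Say that $S_f$ has order at least $x$ if $j/2\ge x$ in all its non-zero singular terms. By Lemma \ref{lem:finite} there is an $x_0$ such that all $S_f$, $f\in\Fo$, have order at least $x_0$.

Consider the polynomial vector fields $\xi$ such that $\ell$ divides $\xi\ell$ for every $\ell\in\mathcal A$. The polynomials $\xi Q$ form an ideal $J$. The map $f\mapsto\dv(f\xi)$ preserves $\Fo$ and sends $J^{n+1}\Fo$ into $J^n\Fo$. An element of $J^{2n+2}\Fo$ is a sum of terms $(\xi Q)f$ with $f\in J^{2n+1}\Fo$, and taking a primitive raises the order by one. So \eqref{parts} and induction show that the order is at least $x_0+n$ on $J^{2n}\Fo$. The same is clearly true on $(Q-t_0)^n\Fo$. A given singular coefficient therefore vanishes on $I\Fo$, where $I=J^{2n}+((Q-t_0)^n)$ and $n$ is large.

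Let $\lambda_0\in\CC^r$, let $L$ be the smallest flat through $\lambda_0$, and write $\lambda_0=iy_L+w$. The field $\xi=\big(\prod_{\ell(\lambda_0)\ne0}\ell\big)\,\overline w\cdot\partial_\lambda$ is of the above kind, and $\xi Q(\lambda_0)$ is a non-zero constant times $|w|^2$. Hence the zeros of $I$ are among the points $iy_L$ with $t_L=t_0$. A holomorphic function on the ball that vanishes to high enough order at these points lies locally in the ideal generated by $I$, by the Nullstellensatz. It then does so globally, by Cartan's Theorem B.
\end{proof}

\begin{cor}\label{cor:cauchy}
Let $f\in\mathrm L^1(\R^r)$ agree on $\R^r\cap\BB_{3^rc}$ with an element of $\Fo$. Then
\[
F_f(\zeta)=\int_{\R^r}\frac{f(\lambda)\,d\lambda}{Q(\lambda)-\zeta}=\int_0^\infty\frac{S_f(t)\,dt}{t-\zeta}\qquad(\Im\zeta>0)
\]
is of class $\mathcal N$ on $\Delta$. For each branch, $j_0$ and $k_0$ in \eqref{nilsson} can be chosen independently of $f$, the values and coefficients are continuous in $f\in\mathrm L^1\cap\Fo$, and the conclusion of Lemma \ref{lem:local} holds. If $r=1$, there are no logarithms.
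\end{cor}

\begin{proof}
The integral is holomorphic off $[0,\infty)$. Continuing it downwards across $(0,c^2)$ adds $2\pi iS_f$, and continuing it upwards subtracts $2\pi iS_f$. So every branch of $F_f$ is the integral plus a fixed linear combination of branches of $S_f$. Near $0$, the initial branch of $S_f$ is $t^{r/2-1}$ times a power series, each coefficient of which depends on a finite jet of $f$ at $0$. Cauchy's formula on a small slit disc shows that, for $0<\arg\zeta<2\pi$ and modulo functions holomorphic at $0$,
\begin{equation}\label{threshold}
F_f(\zeta)\equiv\begin{cases}\pi iS_f(\zeta)&\text{if $r$ is odd,}\\-S_f(\zeta)\log\zeta&\text{if $r$ is even.}\end{cases}
\end{equation}
Now apply Lemmas \ref{lem:finite} and \ref{lem:local}. For $r=1$, note that $S_f(t)=(f(\sqrt t)+f(-\sqrt t))/(2\sqrt t)$.
\end{proof}

\section{An arbitrary dual pair}\label{sec:general}

\subsection{The groups and the Capelli operator}

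Let $(\G,\G')$ be an irreducible reductive dual pair in $\Sp(\Wv)$. The defining modules of $\G$ and $\G'$ have dimensions $d$ and $d'$ over $\DD=\R$, $\CC$ or $\mathbb H$. Attach a number $\iota$ to $\G$ as follows, the first two columns covering both the real and the complex groups:
\[
\begin{array}{c|cccccc}
\G&\text{orthogonal}&\text{symplectic}&\mathrm U_{p,q}&\GL_d(\DD)&\Sp_{p,q}&\Og^*_{2d}\\\hline
\iota&2&0&1&1&1/2&3/2
\end{array}
\]
The numbers of the two members add up to $2$. So, after interchanging the members if necessary, we may and do assume that
\begin{equation}\label{smaller}
d'>d-\iota\,.
\end{equation}

Fix a positive compatible complex structure on $\Wv$ that normalizes $\G$ and $\G'$. It determines maximal compact subgroups, the Harish-Chandra module $\Po\subseteq\Ss$ of the Weil representation $\omega$, and a unit Gaussian vector $u_0\in\Po$. A tilde denotes the preimage in the metaplectic group, and $\Ss'$ is the antidual of $\Ss$. Let $\G_0$ be the identity component of $\widetilde\G$ and $\K$ its maximal compact subgroup. By a \emph{module} we mean a Harish-Chandra module of $\widetilde\G\times\widetilde\G'$. Howe's correspondence $\Pi\mapsto\theta(\Pi)$ is defined by the fact that the irreducible quotients of $\Po$ are the modules $\Pi\otimes\theta(\Pi)$ \cite{HowT}.

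Equip $\g$ with a positive multiple of the trace form of $\Wv$. We identify the center $\mathcal Z(\g)$ of the enveloping algebra $\mathcal U(\g)$ with the invariant polynomials $z(\Lambda)$ by the Harish-Chandra isomorphism. The \emph{Capelli operator} $\Ca^+$ is the image under $\omega$ of the element $-\langle\Lambda,\Lambda\rangle$, which is minus the Casimir element plus a constant. It commutes with $\widetilde\G\widetilde\G'$ and is essentially self-adjoint on $\Ss$; see \cite[Section 2]{BPP}. By \cite{Prz}, the same construction for $\G'$ gives the same operator up to a positive factor and an additive constant. Thus \eqref{smaller} is no restriction. We call a linear form on a Cartan subalgebra \emph{rational} if it is a rational combination of the weights of $\Wv\otimes\CC$.

\subsection{The matrix coefficients}

For $u,v\in\Ss$ set $\phi_{u,v}(g)=(\omega(g)u,v)$, and let $\phi_0=\phi_{u_0,u_0}$. We recall from \cite[Chapter 4]{Fol} that $\phi_0^{-2}$ is a polynomial function on $\Sp(\Wv)$, and that $|\phi_0(k\exp X)|=\det_\Wv(\cosh X)^{-1/4}$ in the Cartan decomposition. Set $\|k\exp X\|=|X|$, and let $\Xi$ be Harish-Chandra's spherical function on $\G_0$. Let $Z$ be the compact manifold of Lagrangian subspaces of $\Wv\oplus\Wv^-$, where $\Wv^-$ carries the opposite form, and let $\kappa(g)\in Z$ be the graph of $g$.

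\begin{lem}\label{lem:coeff}
There is a continuous sesquilinear map $(u,v)\mapsto\Psi_{u,v}\in C^\infty(Z)$ such that $\phi_{u,v}=\phi_0\cdot(\Psi_{u,v}\circ\kappa)$. Moreover, $|\phi_0(g)|\le C\,\Xi(g)e^{-\epsilon_0\|g\|}$ on $\G_0$ for some $\epsilon_0>0$. In particular, $\phi_{u,v}$ lies in the Harish-Chandra Schwartz space of $\G_0$.
\end{lem}

\begin{proof}
Regard $u\otimes\overline v$ as a smooth vector of the Weil representation of $\Wv\oplus\Wv^-$. For $\mathcal L\in Z$, the continuous functionals invariant under the Heisenberg operators of $\mathcal L$ form a line $\CC\delta_{\mathcal L}$. The maximal compact subgroup of the large metaplectic group permutes these lines transitively, and $u_0\otimes\overline{u_0}$ is an eigenvector for it. The functional $u\otimes\overline v\mapsto\phi_{u,v}(g)$ spans the line of $\kappa(g)$. As $\phi_0(1)=1$, it follows that $\delta_{\mathcal L}(u_0\otimes\overline{u_0})$ never vanishes, and that
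\[
\Psi_{u,v}(\mathcal L)=\delta_{\mathcal L}(u\otimes\overline v)/\delta_{\mathcal L}(u_0\otimes\overline{u_0})
\]
is smooth and has the required properties.

Let $X$ lie in a maximal split subspace of $\g$, with standard coordinates $x_j$, and let $e=\dim_\R\DD$. Then $|\phi_0(\exp X)|=\prod_j(\cosh x_j)^{-ed'/2}$. The lists of restricted roots show that their half-sum satisfies $\rho(X)\le\frac e2(d-\iota)\sum|x_j|$. Since $\Xi(\exp X)\ge e^{-\rho(X)}$ for dominant $X$, the estimate follows from \eqref{smaller}. Finally, the left and right derivatives of $\phi_{u,v}$ are again of the form $\phi_{u',v'}$.
\end{proof}

\subsection{The spectral decomposition}

We recall Harish-Chandra's Plancherel formula \cite{HC76}; see \cite{HW} for the explicit density on non-linear groups. Let $\M\A\N$ run over representatives of the finitely many classes of cuspidal parabolic subgroups of $\G_0$, and let $\sigma$ run over the discrete series of $\M$. Denote by $\Lambda_\sigma$ the Harish-Chandra parameter of $\sigma$. It is rational, and the number of $\sigma$ with $|\Lambda_\sigma|\le T$ grows polynomially in $T$. Let $\pi_{\sigma,\lambda}$ be induced from $\sigma\otimes e^{i\lambda}$, where $\lambda\in\mathfrak a^*$. Its infinitesimal character is $\Lambda=\Lambda_\sigma+i\lambda$, and $-\langle\Lambda,\Lambda\rangle=Q(\lambda)-|\Lambda_\sigma|^2$. For $\phi$ in the Harish-Chandra Schwartz space,
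\begin{gather}
\phi(1)=\sum_\sigma\int_{\mathfrak a^*}\tr\pi_{\sigma,\lambda}(\phi)\,\mu_\sigma(\lambda)\,d\lambda\,,\label{plancherel}\\
\mu_\sigma(\lambda)=c_\sigma\prod_{\alpha>0}\langle\Lambda_\sigma+i\lambda,\alpha\rangle\prod_{\beta>0\text{ real}}\frac{\sinh\pi\lambda_\beta}{\cosh\pi\lambda_\beta-\varepsilon_{\sigma,\beta}}\,.\notag
\end{gather}
Here the products are over roots, $\lambda_\beta=2\langle\lambda,\beta\rangle/\langle\beta,\beta\rangle$, the constants $c_\sigma$ are bounded, and $\varepsilon_{\sigma,\beta}$ is the real part of a root of unity of bounded order. The first product contains the factors $\lambda_\beta$. So $\mu_\sigma$ is holomorphic in a tube about $\mathfrak a^*$ independent of $\sigma$, and is polynomially bounded in $(\Lambda_\sigma,\lambda)$ there. Its poles lie on a locally finite family of rational hyperplanes of the form \eqref{ell}.

If $\Theta_\sigma$ is the character of $\sigma$, then
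\begin{equation}\label{induced}
\tr\pi_{\sigma,\lambda}(\phi)=\int_{\K\times\M\times\A\times\N}\Theta_\sigma(m)\,a^{i\lambda+\rho_\N}\,\phi(kmank^{-1})\,dk\,dm\,da\,dn\,.
\end{equation}
We use the following standard estimates \cite{HC75,Var}, in which $D$ is the Weyl discriminant of $\M$ and $N$ is large enough:
\begin{equation}\label{HC}
\begin{gathered}
|\Theta_\sigma(m)|\le C(1+|\Lambda_\sigma|)^N|D(m)|^{-1/2}\,,\qquad|\log a|\le C\|man\|\,,\\
\int_{\M\times\A\times\N}|D(m)|^{-1/2}a^{\rho_\N}\,\Xi(man)(1+\|man\|)^{-N}dm\,da\,dn<\infty\,.
\end{gathered}
\end{equation}
Set $f_\sigma(\lambda;u,v)=\tr\pi_{\sigma,\lambda}(\phi_{u,v})\,\mu_\sigma(\lambda)$. Then
\begin{equation}\label{center}
f_\sigma(\lambda;\omega(z)u,v)=z(-\Lambda_\sigma-i\lambda)f_\sigma(\lambda;u,v)\qquad(z\in\mathcal Z(\g))\,.
\end{equation}

\begin{lem}\label{lem:tube}
There is $\epsilon>0$ such that all $f_\sigma$ are holomorphic for $|\Im\lambda|<\epsilon$. For every $N$ there is a continuous seminorm $|\cdot|_N$ on $\Ss$ such that, in this tube,
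\[
|f_\sigma(\lambda;u,v)|\le|u|_N|v|_N(1+|\Lambda_\sigma|+|\lambda|)^{-N}\,.
\]
Moreover, $f_\sigma(\lambda;u,u)\ge0$ for real $\lambda$, and
\begin{equation}\label{resolvent}
(R(\zeta)u,v)=\sum_\sigma\int_{\mathfrak a^*}\frac{f_\sigma(\lambda;u,v)\,d\lambda}{Q(\lambda)-|\Lambda_\sigma|^2-\zeta}\qquad(\Im\zeta>0)\,.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:coeff} and \eqref{HC}, the integral \eqref{induced} for $\phi_{u,v}$ converges absolutely in a tube, and is at most $C(1+|\Lambda_\sigma|)^N\sup|\Psi_{u,v}|$ there. Homogeneous generators $z_j$ of the invariant polynomials have no common zero except $0$, so $\max_j|z_j(\Lambda)|\ge C^{-1}|\Lambda|$ for large complex $\Lambda$. Applying \eqref{center} to their powers gives the rapid decay.

The rest is as in \cite{Sak}. Convolution with $\phi=\phi_{u,u}$ is a positive operator on $\mathrm L^2(\G_0)$, so $\pi(\phi)\ge0$ for almost all $\pi=\pi_{\sigma,\lambda}$. By \eqref{plancherel}, $\phi(g)$ is the Plancherel integral of $\tr(\pi(g)^{-1}\pi(\phi))$. This is the diagonal matrix coefficient of the field $\pi(\phi)^{1/2}$ in the direct integral of the spaces of Hilbert--Schmidt operators, where $g$ acts by right multiplication by $\pi(g)^{-1}$. So this field and $u$ generate equivalent cyclic representations and have the same spectral measure for the Casimir element. This proves \eqref{resolvent} for $u=v$, and polarization gives the general case.
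\end{proof}

\begin{lem}\label{lem:mero}
For each $\sigma$ there is a family of functions \eqref{ell}, whose zero sets are rational and locally finite, with the following property. For every ball $\BB\subseteq\mathfrak a^*_\CC$ there is a finite product $P$ of members of the family such that $Pf_\sigma(\cdot\,;u,v)$ extends to an element of $\mathcal O(\BB)$, depending continuously on $u,v\in\Ss$.
\end{lem}

\begin{proof}
It suffices to treat the integral \eqref{induced}. The function $\phi_0$ is invariant under conjugation by $\K$. So the integration over $\K$ only replaces $\Psi_{u,v}$ by an average $\Psi\in C^\infty(Z)$. Choose a basis of $\mathfrak a^*$ consisting of weights of $\Wv$, and write accordingly $a^{i\lambda}=\prod a_j^{i\lambda_j}$. The elements $man$ with $m$ regular project onto a Nash manifold $Y\subseteq\Sp(\Wv)$, on which the $a_j$ and the measure are Nash. The integral becomes
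\[
\int_Y\psi\,\prod_ja_j^{i\lambda_j}\,(\Psi\circ\kappa)\,,
\]
where $\psi$ is the sum of $\Theta_\sigma(m)a^{\rho_\N}\phi_0(man)$ over the fibers of the projection. By \eqref{HC}, $\psi$ is integrable.

We claim that $\Re\psi$ and $\Im\psi$ are Nash functions. Let $m_0$ be regular. Every $m$ near $m_0$ is conjugate to $m_0\exp X$, with $X$ small in the Cartan subalgebra centralizing $m_0$. As $\Lambda_\sigma$ is regular for $\M$, the function $|D(m)|^{1/2}\Theta_\sigma(m)$ is a linear combination, with constant coefficients, of the $e^{\Lambda(X)}$ with $\Lambda$ conjugate to $\Lambda_\sigma$ \cite{Var}. These $\Lambda$ are rational. So each $e^{\Lambda(X)}$ is a constant times a product of rational powers of eigenvalues of $m$ on $\Wv\otimes\CC$. Also, $\phi_0^{-2}$ is a polynomial. Hence $\psi$ is analytic and algebraic, and the claim follows from \cite[Section 8.1]{BCR}.

Cutting $Y$ into finitely many semialgebraic pieces and discarding a null set, we may now assume that $Y$ is open in some $\R^n$, with Lebesgue measure $dx$, and that $\psi>0$. The Zariski closure of the graph of $(\kappa,\psi,a_1,a_2,\dots)$, in the product of $Z$ with copies of $\mathbb P^1(\R)$, is compact of dimension $n$. By Hironaka's theorem \cite{Hir} it has a compact non-singular model with the following properties. Up to null sets, $Y$ is a union of components of the complement of a divisor with normal crossings. The map $\kappa$ is regular. Locally, $\psi\,dx$ and the $a_j$ are monomials with integer exponents times non-vanishing factors. A partition of unity turns the integral into a finite sum of integrals
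\[
\int_{(0,\infty)^n}\prod_kx_k^{n_k+i\sum_jn_{jk}\lambda_j}\,\chi(x,\lambda)\Psi(\kappa(x))\,dx\qquad(n_k,n_{jk}\in\ZZ)\,,
\]
where $\chi$ is smooth and compactly supported in $x\in\R^n$ and entire in $\lambda$. We have $n_k\ge0$ because $\psi$ is integrable. Repeated integration by parts continues each of these integrals to $\BB$, with a bound by finitely many derivatives of $\Psi$. The denominators it introduces are $n_k+l+i\sum_jn_{jk}\lambda_j$ with $l=1,2,\dots$. They are non-zero constants or multiples of functions \eqref{ell}.
\end{proof}

\subsection{The resonances of the Capelli operator}

Let $\Sigma$ be the set of the numbers $-|\Lambda_\sigma|^2-|y_L|^2$, where $L$ is a flat of the family attached to $\sigma$ in Lemma \ref{lem:mero}. If $\A$ is trivial, we take $y_L=0$. Only finitely many pairs $(\sigma,L)$ give a number in a bounded set, so $\Sigma$ is closed and discrete in $(-\infty,0]$.

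\begin{thm}\label{thm:general}
Let $(\G,\G')$ be any irreducible real reductive dual pair, ordered as in \eqref{smaller}.
\begin{enumerate}
\item As a family of continuous operators $\Ss\to\Ss'$, the resolvent $R(\zeta)=(\Ca^+-\zeta)^{-1}$ continues analytically from the upper half-plane along every path in $\CC\setminus\Sigma$.
\item Near $\zeta_0\in\Sigma$, every branch has a weakly convergent expansion \eqref{expansion}, whose coefficients $A_{j,k}:\Ss\to\Ss'$ are continuous and intertwine $\widetilde\G\widetilde\G'$. If $\G$ has real rank one, then $k_0=0$.
\item If $A_{j,k}$ is a singular coefficient, the module $A_{j,k}(\Po)$ has finite length, and its irreducible quotients have the form $\Pi\otimes\theta(\Pi)$. The infinitesimal characters $\Lambda$ of $\g$ on its composition factors are rational and satisfy $\langle\Lambda,\Lambda\rangle=-\zeta_0$.
\end{enumerate}
\end{thm}

\begin{proof}
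It suffices to work in a disc $|\zeta|<T$. A term of \eqref{resolvent} with $\A$ trivial is a multiple of $(\zeta+|\Lambda_\sigma|^2)^{-1}$. The other terms are
\[
F_{f_\sigma}(\zeta+|\Lambda_\sigma|^2)=\int_0^\infty\frac{S_{f_\sigma}(t)\,dt}{t-|\Lambda_\sigma|^2-\zeta}\,.
\]
For all but finitely many $\sigma$, the disc $|t-|\Lambda_\sigma|^2|\le2T$ lies in the region $\Re t>1$, $|\Im\sqrt t|<\epsilon$. For these $\sigma$ we replace the real diameter of that disc by its lower half circle. By Lemma \ref{lem:tube}, the resulting terms are holomorphic for $|\zeta|<T$ and decay rapidly in $|\Lambda_\sigma|$. Hence all but finitely many terms of \eqref{resolvent} add up to a holomorphic family of continuous forms on $|\zeta|<T$. To each remaining term with $\A$ non-trivial we apply Lemma \ref{lem:mero} and Corollary \ref{cor:cauchy}, with $c^2=T+|\Lambda_\sigma|^2$. This proves (1) and (2), the intertwining property being a consequence of the uniqueness of continuations and expansions.

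Let $A=A_{j,k}$ be singular. By Corollary \ref{cor:cauchy}, $(Au)(v)$ depends only on finite jets of the functions $Pf_\sigma(\cdot\,;u,v)$ at finitely many points $iy_L$, for which $|\Lambda_\sigma|^2+|y_L|^2=-\zeta_0$. Let $I\subseteq\mathcal Z(\g)$ be a high power of the product of the maximal ideals of the corresponding rational points $y_L-\Lambda_\sigma$. By \eqref{center}, $A$ vanishes on $\omega(I)\Ss$. So $A(\Po)$ is a quotient of $\Po/\omega(I)\Po$, and it remains to see that this module has finite length.

Each isotypic subspace of $\Po$ for the maximal compact subgroup of $\widetilde\G'$ is finitely generated over $\mathcal U(\g)$ \cite[Section 3]{HowT}. As $I$ has finite codimension, the image of that subspace in $\Po/\omega(I)\Po$ is $\K$-admissible \cite[Section 3.4]{Wal}. So $\Po/\omega(I)\Po$ is admissible. Next, $\omega(\mathcal U(\g')^{\G'})=\omega(\mathcal U(\g)^\G)$ by \cite[Theorem 7]{HowR}, and $\mathcal Z(\g')$ is finite over $\mathcal U(\g')^{\G'}$. Hence an ideal of finite codimension in $\mathcal Z(\g\oplus\g')$ annihilates $\Po/\omega(I)\Po$. An admissible module with this property has finite length \cite[Chapter VII]{KV}.
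\end{proof}

We call $\zeta_0$ a \emph{resonance} of a branch if $A_{j,k}\ne0$ for some $j<0$. Its \emph{resonance representation} is $\sum_{j<0}\sum_kA_{j,k}(\Po)$. The sum is finite, so this module also has the properties in (3). On the initial branch, the resonances include the eigenvalues.

\section{The pairs $(\Sp_{2n}(\R),\Og_{p,p})$ and $(\GL_r(\CC),\GL_n(\CC))$}\label{sec:examples}

\begin{pro}\label{pro:log}
Let $(\G,\G')=(\Sp_{2n}(\R),\Og_{p,p})$ with $p\ge2n\ge4$. At infinitely many points of $\Sigma$, the expansion of the initial branch of $R$ has a non-zero logarithmic term. Thus $R$ is not meromorphic on any finite branched cover of a neighborhood of such a point.
\end{pro}

\begin{proof}
The Levi subgroup $\GL_1(\R)^2\times\Sp_{2n-4}(\R)$ gives series with $\dim\A=2$. Let $\sigma$ be one of them and set $\zeta_0=-|\Lambda_\sigma|^2$. In the stable range the form $(u,v)\mapsto\tr\pi(\phi_{u,v})$ is non-zero for every irreducible tempered $\pi$; see \cite[Section 4]{BPP}. So $f_\sigma(\cdot\,;u,u)\ne0$ for some $u$. By \eqref{threshold}, the coefficient of $\log(\zeta-\zeta_0)$ in $(R(\zeta)u,u)$ is $-\sum S_{f_{\sigma'}}(\zeta-\zeta_0)$. The sum is over the $\sigma'$ for which $|\Lambda_{\sigma'}|=|\Lambda_\sigma|$ and $\dim\A$ is even and positive. The functions $S_{f_{\sigma'}}$ are analytic and non-negative on $(0,\infty)$, and $S_{f_\sigma}\ne0$. Hence the coefficient is not zero. For $n\ge3$ the numbers $|\Lambda_\sigma|$ are unbounded, which gives infinitely many points. For $n=2$ there is only the point $\zeta_0=0$, and in that case the words ``infinitely many points of $\Sigma$'' are to be replaced by ``the point $0$''.
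\end{proof}

\begin{pro}\label{pro:GL}
Let $(\G,\G')=(\GL_r(\CC),\GL_n(\CC))$ with $1\le r\le n$, and normalize the form so that a real diagonal matrix has square length $\sum x_j^2$. Let $y_1,\dots,y_r$ be distinct elements of $n-r+1+2\NN$. Then $-|y|^2$ is a resonance of the branch obtained by crossing $(0,\infty)$ into the lower half-plane.
\end{pro}

\begin{proof}
Set $m=n-r+1$ and $\varpi(\lambda)=\prod_{j<k}(\lambda_j-\lambda_k)$. For $u\in\omega(\mathcal Z(\g))u_0$ and $v=u_0$, only the spherical series contributes to \eqref{resolvent}. For this series $\Lambda_\sigma=0$ and $\mu_\sigma$ is a multiple of $\varpi^2$. Since $\G$ is complex, $\varpi(\lambda)\tr\pi_{\sigma,\lambda}(\phi_0)$ is a multiple of the Fourier transform of
\[
\prod_{j<k}\sinh(x_j-x_k)\prod_j(\cosh x_j)^{-n}=\pm\det\big((\tanh x_j)^{k-1}(\cosh x_j)^{-m}\big)_{j,k}\,.
\]
Now $\tanh^kx\,\cosh^{-m}x$ is a polynomial of degree $k$ in $d/dx$ applied to $\cosh^{-m}x$. So $f=f_\sigma(\cdot\,;u_0,u_0)$ is a non-zero multiple of
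\[
\varpi(\lambda)^2\prod_j\Gamma\Big(\frac{m+i\lambda_j}2\Big)\Gamma\Big(\frac{m-i\lambda_j}2\Big)\,.
\]
Let $\eta$ be a polynomial. Symmetrizing $\eta$ does not change $S_{\eta f}$. By \eqref{center}, there is thus a $u$ such that our branch of $(R(\zeta)u,u_0)$ differs from $2\pi iS_{\eta f}$ by a function holomorphic at $t_0=-|y|^2$.

Set $f_y=\prod(\lambda_j-iy_j)^{-1}$. As $\varpi(iy)\ne0$, the quotient $f_y/f$ is holomorphic at $iy$. Choose polynomials $\eta$ and $\eta_1$ that agree to high order at $iy$ with $f_y/f$ and $1$ respectively, and vanish to high order at the other points $iy_L$ with $t_L=t_0$. By Lemma \ref{lem:local}, $S_{\eta f}$ and $S_{\eta_1f_y}$ have the same terms with $j<0$ at $t_0$. By the same lemma for the $r$ hyperplanes $\lambda_j=iy_j$ alone, so do $S_{\eta_1f_y}$ and $S_{f_y}$.

It remains to examine $S_{f_y}$. Let $S_+$ be the part of the unit sphere in the positive orthant. Then
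\[
f_y(\lambda)=i^r\int_{(0,\infty)^r}e^{-x\cdot(y+i\lambda)}dx=i^r(r-1)!\int_{S_+}(\theta\cdot y+i\theta\cdot\lambda)^{-r}d\theta\,.
\]
The binomial series shows that, for $a>0$, the mean of $(a+i\theta\cdot\lambda)^{-r}$ over the real sphere $Q(\lambda)=t$ is $a(a^2+t)^{-(r+1)/2}$. Project $S_+$ orthogonally onto a neighborhood $U$ of $0$ in $y^\perp$. We obtain, with $c\ne0$,
\[
S_{f_y}(t)=c\,t^{r/2-1}\int_U\big(t-t_0-|y|^2|w|^2\big)^{-(r+1)/2}dw\,.
\]
This formula persists in the lower half-plane. Put $t=t_0-i\delta$ and rescale $w$ by $\sqrt\delta$. As $\delta\downarrow0$, $\delta S_{f_y}(t)$ tends to a non-zero multiple of $\int_{\R^{r-1}}(i+|w|^2)^{-(r+1)/2}dw$. By homogeneity this integral is a positive multiple of $1/i$. So $S_{f_y}$ has a term with $j<0$.
\end{proof}

\section{The pair $(\Sp_2(\R),\Og_{p,q})$}\label{sec:SL2}

In this section $p,q\ge1$ and $p+q\ge3$, so \eqref{smaller} holds.

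\subsection{Action of the groups}

In the Fock model, $\Po=\CC[x_1,\dots,x_p,y_1,\dots,y_q]$, and multiplication by a variable is adjoint to the corresponding derivative. After the usual twist by a character, $\K'=\Og_p\times\Og_q$ acts by substitutions. Write $x^2=\sum x_i^2$ and $y^2=\sum y_j^2$. The algebra $\g_\CC$ acts by
\[
H=\sum x_i\partial_{x_i}-\sum y_j\partial_{y_j}+\frac{p-q}2\,,\qquad E_+=\frac{x^2-\Delta_y}2\,,\qquad E_-=\frac{y^2-\Delta_x}2\,,
\]
and $\g'_\CC$ is spanned by $\mathfrak k'_\CC$ and the operators $X_{ij}=x_iy_j-\partial_{x_i}\partial_{y_j}$. We normalize $\Ca^+$ as in \cite{BPP}, so that
\begin{equation}\label{Omega}
\Omega:=-\Ca^+=(H\pm1)^2+4E_\mp E_\pm\,.
\end{equation}
We write $\mathsf R(s)=R(-s^2)=(s^2-\Omega)^{-1}$, initially with $\Re s>0$. The variable of \cite{BPP} is $z=is$.

Let $\mathcal H_{a,b}$ be the span of the products of a harmonic polynomial of degree $k$ in $x$ and one of degree $l$ in $y$, where $a=k+p/2$ and $b=l+q/2$. We call $(a,b)$ a \emph{type} if $\mathcal H_{a,b}\ne0$. These spaces are pairwise inequivalent irreducible representations of $\K'$, and
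\[
\Po=\bigoplus_{(a,b)}M_{a,b}\otimes\mathcal H_{a,b}\,,\qquad M_{a,b}=\CC[x^2,y^2]\,e_{a,b}\,.
\]
The $\g$-module $M_{a,b}$ is the tensor product of the unitary modules of lowest weight $a$ and of highest weight $-b$. The unit vector $e=e_{a,b}$ is the product of their extreme vectors. It has $H$-weight $m=a-b$, and
\begin{equation}\label{Omega-e}
\Omega e=\big(x^2y^2+(a+b-1)^2-4ab\big)e\,.
\end{equation}
The part of $\Omega$ that raises degrees is $x^2y^2$. Hence the space of weight $m\pm2j$ in $M_{a,b}$ is the free $\CC[\Omega]$-module generated by $E_\pm^je$.

Set $r_{a,b}(s)=(\mathsf R(s)e,e)$. By \eqref{Omega} and $E_+^*=-E_-$, for all polynomials $P_1,P_2$ we have, modulo polynomials in $s$,
\begin{equation}\label{hankel}
\big(\mathsf R(s)P_1(\Omega)E_\pm^je,\,P_2(\Omega)E_\pm^je\big)\equiv P_1(s^2)\overline{P_2}(s^2)\,r_{a,b}(s)\prod_{i=0}^{j-1}\frac{(m\pm(2i+1))^2-s^2}4\,.
\end{equation}

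\subsection{The resonances}

Set
\[
\alpha=\frac{s+1+a-b}2\,,\qquad\beta=\frac{s+1-a+b}2\,,\qquad\gamma=\frac{s-1+a+b}2\,.
\]

\begin{lem}\label{lem:series}
The function $r_{a,b}$ extends meromorphically to $\CC$, and
\[
4r_{a,b}(s)=\sum_{j=0}^\infty\frac{c_j(s)}{\gamma+j}\,,\qquad c_j(s)=\frac{\Gamma(\alpha+j)\Gamma(\beta+j)}{j!\,\Gamma(\alpha+\beta+j)}\,.
\]
\end{lem}

\begin{proof}
By Stirling's formula, $c_j=j^{-1}+O(j^{-2})$ locally uniformly in $s$, so the series is meromorphic. Let $\Re s>1$ and $s^2\notin\R$. Put $g_t=\exp t(E_++E_-)$ and $F(t)=(\mathsf R(s)g_te,e)$. This function is smooth, and $F$ and $F'$ are bounded. On functions that transform by the weight $m$ on both sides, $\Omega$ has the radial part
\[
\Omega_m=\partial_t^2+2\coth(2t)\,\partial_t+1+m^2\cosh^{-2}t\,.
\]
Therefore $(s^2-\Omega_m)F=(g_te,e)=\cosh^{-a-b}t$. From
\[
\Omega_m\cosh^{-c}t=(c-1)^2\cosh^{-c}t-(c^2-m^2)\cosh^{-c-2}t
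\]
we see that $\Phi_s(t)=\sum_jc_j(s)\cosh^{-s-1-2j}t$ solves $\Omega_m\Phi_s=s^2\Phi_s$. As $t\to0$ we have $\Phi_s=-2\log t+O(1)$ and $\sinh(2t)\Phi_s'\to-4$. At infinity, $\Phi_s$ and $\Phi_s'$ are $o(e^{-2t})$. Green's identity gives
\[
4F(0)=\int_0^\infty\Phi_s(t)\cosh^{-a-b}t\,\sinh2t\,dt\,,
\]
and we integrate term by term.
\end{proof}

\begin{lem}\label{lem:poles}
The function $r_{a,b}$ has a pole at $s$ if and only if $\alpha\in-\NN$ or $\beta\in-\NN$. The pole is double if moreover $\gamma\in-\NN$, and simple otherwise. A point with $\gamma\in-\NN$ is a pole if and only if $pq$ is even.
\end{lem}

\begin{proof}
Each $c_j$ has at most simple poles, and only where $\alpha$ or $\beta$ lies in $-\NN$.

Suppose first that $\gamma=-n\in-\NN$ at $s_0$, and write $s=s_0+2\delta$. Then
\[
c_n(s)=\frac{\Gamma(1-b+\delta)\Gamma(1-a+\delta)}{n!\,\Gamma(2-a-b-n+2\delta)}\,.
\]
If $pq$ is even, one of $a,b$ is a positive integer. Then $\alpha$ or $\beta$ lies in $-\NN$, $c_n$ has a simple pole, and $r_{a,b}$ has a double pole. If $pq$ is odd, then $\alpha,\beta\notin\ZZ$ and $a+b\ge2$ is an integer. So $c_n(s_0)=0$ and there is no pole.

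Suppose now that $\gamma\notin-\NN$ and that $\alpha$ or $\beta$ lies in $-\NN$. By symmetry we may assume that $\beta=-n$, and that either $\alpha\notin-\NN$ or $\alpha\le-n$. Then $c_n$ has a pole. So the residue of $\Phi_s$ is $\cosh^{-s-1}t$ times a non-zero polynomial in $\xi=\cosh^{-2}t$. It solves the differential equation and is regular at $t=0$. Hence the polynomial is $C\,{}_2F_1(-n,\alpha;1;1-\xi)$ with $C\ne0$. The residue of $4r_{a,b}$ is its image under the linear map $\xi^j\mapsto(\gamma+j)^{-1}$, which sends $(1-\xi)^j$ to $j!/(\gamma)_{j+1}$. By the Chu--Vandermonde formula this image is
\[
\frac C\gamma\,{}_2F_1(-n,\alpha;\gamma+1;1)=C\,\frac{(b)_n}{(\gamma)_{n+1}}\ne0\,.\qedhere
\]
\end{proof}

At $s=-\nu$, the first condition of the lemma reads
\begin{equation}\label{cond}
a-b\in(1-\nu+2\NN)\cup(\nu-1-2\NN)\,.
\end{equation}
The condition $\gamma\in-\NN$ says that $(a,b)$ lies in the set $T_0$ of types with $a+b\in\nu+1-2\NN$.

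\begin{thm}\label{thm:poles}
The resolvent $\mathsf R(s):\Ss\to\Ss'$ extends meromorphically to $\CC$. Its poles with $\Re s\le0$ are exactly the points $s=-\nu$ with $0\le\nu\in\frac{p+q}2+\ZZ$. The pole at $-\nu$ is double if $pq$ is even and $\nu\ge\frac{p+q}2-1$, and simple otherwise.
\end{thm}

\begin{proof}
By Theorem \ref{thm:general} and the density of $\Po$ in $\Ss$, single-valuedness and the orders of the poles can be tested on $\Po$. By \eqref{hankel} they can be tested on the functions $r_{a,b}$. Condition \eqref{cond} forces $\nu\in\frac{p+q}2+\ZZ$. For each such $\nu$ some type satisfies it, because $p\ge2$ or $q\ge2$. Finally, $T_0$ is non-empty exactly when $\nu\ge\frac{p+q}2-1$. Now apply Lemma \ref{lem:poles}.
\end{proof}

The poles with $\Re s>0$ come from the eigenvalues of $\Ca^+$.

\subsection{The residue representations}

Fix a pole $-\nu\le0$ and let $\Rr_\nu$ be its resonance representation. The coefficient of $(s+\nu)^{-2}$ is a multiple of the residue composed with $\Omega-\nu^2$. So $\Rr_\nu$ is the quotient of $\Po$ by the radical of the invariant hermitian form $\operatorname{Res}_{s=-\nu}(\mathsf R(s)u,v)$.

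We need the following irreducible $\g$-modules, on which $\Omega=\nu^2$:
\begin{enumerate}
\item $\Dsf_\nu^\pm$, with weights $\pm(\nu+1+2\NN)$;
\item for integral $\nu>0$, the module $\V_\nu$ with weights $1-\nu,3-\nu,\dots,\nu-1$;
\item for $\nu\notin\ZZ$, the modules $\V_\nu^\pm$ with weights $\pm(1-\nu+2\NN)$.
\end{enumerate}
Set $\mathcal X_\nu=\{\Dsf_\nu^+,\Dsf_\nu^-,\V_\nu\}$ if $p+q$ is even, omitting $\V_0$, and $\mathcal X_\nu=\{\V_\nu^+,\V_\nu^-\}$ if $p+q$ is odd. The sets of weights of the members of $\mathcal X_\nu$ partition the right-hand side of \eqref{cond}. For $X\in\mathcal X_\nu$, let $T(X)$ be the set of types such that $a-b$ is a weight of $X$. At a double pole we define $X_0$ and $\mathcal Y$ by
\[
\begin{array}{c|ccc}
&p,q\text{ even}&p\text{ even},\ q\text{ odd}&p\text{ odd},\ q\text{ even}\\\hline
X_0&\V_\nu&\V_\nu^+&\V_\nu^-\\
\mathcal Y&\{\Dsf_\nu^+,\Dsf_\nu^-\}&\{\Dsf_\nu^-\}&\{\Dsf_\nu^+\}
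\end{array}
\]
Then $T_0\subseteq T(X_0)$, because $\alpha=\gamma+1-b$ and $\beta=\gamma+1-a$.

Call a type \emph{adjacent} to $(a,b)$ if it is one of $(a\pm1,b\pm1)$, with independent signs.

\begin{lem}\label{lem:steps}
Let $(a',b')$ be adjacent to $(a,b)$. The components of type $(a',b')$ of the spaces $X_{ij}(e_{a,b}\otimes\mathcal H_{a,b})$ span $(Be_{a',b'})\otimes\mathcal H_{a',b'}$, where
\[
\begin{array}{c|cccc}
(a',b')&(a+1,b+1)&(a-1,b+1)&(a+1,b-1)&(a-1,b-1)\\\hline
B&1&E_+&E_-&\Omega-(a'+b'-1)^2
\end{array}
\]
There are no components of other types. Each set $T(X)$ is connected under adjacency, and so are $T_0$ and $T(X_0)\setminus T_0$ at a double pole.
\end{lem}

\begin{proof}
For harmonic $f$ of degree $k$ we have $x_if=f^++\frac12x^2f^-$, where $f^\pm$ is harmonic of degree $k\pm1$ and $f^-=\partial_{x_i}f/(a-1)$. (For $k=0$ take $f^-=0$.) As $i$ and $f$ vary, the $f^\pm$ span the harmonics of their degree. With the same notation for $g(y)$, formula \eqref{Omega-e} gives
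\[
X_{ij}(fg)=f^+g^++E_+(f^-g^+)+E_-(f^+g^-)+\tfrac14\big(\Omega-(a+b-3)^2\big)(f^-g^-)\,.
\]
This proves the first two claims.

Let $p,q\ge2$. The types with a given value of $a-b$ form an infinite chain, and two chains whose values differ by $2$ contain adjacent types with $a+b$ arbitrarily large. This settles $T(X)$ and $T(X_0)\setminus T_0$. Inside $T_0$, any type can be moved to one with $k+l\le1$, and the two types with $k+l=1$ are adjacent. If $p=1$ or $q=1$, the types with $a-b$ in a given class modulo $2$ form a single path, along which $a-b$ and $a+b$ are monotone. Our sets are intervals of it.
\end{proof}

\begin{thm}\label{thm:residues}
Let $0\le\nu\in\frac{p+q}2+\ZZ$.
\begin{enumerate}
\item If the pole at $-\nu$ is simple, then $\Rr_\nu=\bigoplus_{X\in\mathcal X_\nu}X\otimes\theta(X)$.
\item If it is double, then $\Rr_\nu=\mathcal Q_\nu\oplus\bigoplus_{X\in\mathcal X_\nu\setminus\{X_0\}}X\otimes\theta(X)$. The module $\mathcal Q_\nu$ has a unique maximal submodule $\mathcal K$ and a unique minimal submodule $\mathcal I\subseteq\mathcal K$, and
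\[
\mathcal I\cong\mathcal Q_\nu/\mathcal K\cong X_0\otimes\mathsf F_\nu\,,\qquad
\mathcal K/\mathcal I\cong(X_0\otimes\mathsf U_\nu)\oplus\bigoplus_{Y\in\mathcal Y}Y\otimes\mathsf F_\nu\,.
\]
Here $\mathsf F_\nu=\theta(X_0)$ is finite dimensional with set of types $T_0$, and $\mathsf U_\nu$ is irreducible with set of types $T(X_0)\setminus T_0\ne\emptyset$. In particular, the factor $X_0\otimes\mathsf U_\nu$ is not in Howe's correspondence.
\end{enumerate}
In each direct summand $X\otimes\theta(X)$, the set of types of $\theta(X)$ is $T(X)$, and the summand is omitted if $T(X)$ is empty. In all these $\G'$-modules the types have multiplicity one.
\end{thm}

\begin{proof}
Write $\Rr_\nu=\bigoplus\overline M_{a,b}\otimes\mathcal H_{a,b}$. By \eqref{hankel}, the space of weight $m\pm2j$ in $\overline M_{a,b}$ is $\CC[\Omega]/(\Omega-\nu^2)^n$, generated by $E_\pm^je$. Here $n$ is the order of the pole at $-\nu$ of $r_{a,b}$ times the product in \eqref{hankel}. Lemma \ref{lem:poles} leaves three cases.
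\begin{enumerate}
\item[(i)] If $(a,b)$ lies in no $T(X)$, then $\overline M_{a,b}=0$.
\item[(ii)] If $(a,b)\in T(X)\setminus T_0$, then $\overline M_{a,b}$ has the weights of $X$, each once. So $\overline M_{a,b}\cong X$.
\item[(iii)] If $pq$ is even and $(a,b)\in T_0$, then the weights of $X_0$ occur with $n=2$, and the weights of the members of $\mathcal Y$ occur with $n=1$.
\end{enumerate}

Let $\Rr_X$ be the sum of the components with types in $T(X)$. We claim that it is a submodule. By Lemma \ref{lem:steps}, a step from $(a,b)\in T(X)$ to $(a',b')\notin T(X)$ has $a'+b'=a+b$, and it sends $e_{a,b}$ to a vector of weight $a-b$ in $\overline M_{a',b'}$. In cases (i) and (ii) this weight does not occur. In case (iii) both types would lie in $T_0\subseteq T(X_0)$, which is impossible. As $e_{a,b}$ generates $\overline M_{a,b}$, the claim follows, and $\Rr_\nu=\bigoplus_X\Rr_X$.

Consider a step between two types in $T(X)$. The operator $B$ of Lemma \ref{lem:steps} is non-zero on the space of weight $a'-b'$ in $X$, except when
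\begin{equation}\label{barrier}
(a',b')=(a-1,b-1)\quad\text{and}\quad a'+b'=\nu+1\,.
\end{equation}
In this exceptional case $(a',b')\in T_0$ and $(a,b)\notin T_0$. If $T(X)$ is non-empty and does not meet $T_0$, connectedness therefore shows that $\Rr_X$ is irreducible. Being a quotient of $\Po$, it equals $X\otimes\theta(X)$. This proves (1), and leaves only $\mathcal Q_\nu=\Rr_{X_0}$ in (2).

Let $\mathcal K$ and $\mathcal I$ be the kernel and the image of $\Omega-\nu^2$ on $\mathcal Q_\nu$. By (ii) and (iii), $\mathcal I\subseteq\mathcal K$, and $\mathcal I\cong\mathcal Q_\nu/\mathcal K$ is the sum of the spaces $X_0\otimes\mathcal H_{a,b}$ over $T_0$. No step inside $T_0$ satisfies \eqref{barrier}. So this is an irreducible module $X_0\otimes\mathsf F_\nu$, and $\mathsf F_\nu=\theta(X_0)$.

Similarly, $\mathcal K/\mathcal I$ is the sum of the $X_0\otimes\mathcal H_{a,b}$ over $T(X_0)\setminus T_0$ and of the $Y\otimes\mathcal H_{a,b}$ over $T_0$ and $\mathcal Y$. Its $\g$-isotypic parts are submodules. By the same argument, the part of type $X_0$ is an irreducible module $X_0\otimes\mathsf U_\nu$. It is not zero, because there is a type $(a,b)$ with $a+b=\nu+1$ for which $(a+1,b+1)$ is also a type. Let $Y=\Dsf_\nu^\pm\in\mathcal Y$. The operator $E_\pm$ maps the space of weight $\pm(\nu-1)$ in $\mathcal Q_\nu$ onto the space of weight $\pm(\nu+1)$, and its kernel there is the intersection with $\mathcal K$. Since $E_\pm$ commutes with $\g'$ and $\K'$, the part of type $Y$ is $Y\otimes\mathsf F_\nu$.

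A submodule not contained in $\mathcal K$ maps onto $\mathcal Q_\nu/\mathcal K$. As it is stable under $\Omega$, it contains $e_{a,b}\otimes\mathcal H_{a,b}$ for all $(a,b)\in T_0$. A step with $B=1$ leads from there into $T(X_0)\setminus T_0$, which is connected. So the submodule is $\mathcal Q_\nu$, and $\mathcal K$ is the unique maximal submodule. The admissible module $\mathcal Q_\nu$ carries a non-degenerate invariant hermitian form. Hence it also has a unique minimal submodule, which must be $\mathcal I$.
\end{proof}

We return to the module left open in \cite{BPP}. Let $p=q\ge2$ and $n\ge1$. By \cite[Section 5.5]{BPP}, the functions
\[
u_{\V_n}(x)=\int_\G\tr_{\V_n}(g)\,u(g^{-1}x)\,dg\qquad(u\in C_c^\infty(\mathsf X^{\max}))
\]
are tempered distributions. We understand $\V_n\otimes(\V_n)'$ as the Harish-Chandra module of the weakly closed $\G\G'$-invariant subspace of $\Ss'$ that they generate.

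\begin{cor}\label{cor:Vn}
The types of $(\V_n)'$ are those with $k-l\in\{1-n,3-n,\dots,n-1\}$, each with multiplicity one. If $p$ is odd or $n<p-1$, then $(\V_n)'=\theta(\V_n)$ is irreducible. Otherwise there is a non-split exact sequence
\[
0\longrightarrow\mathsf F_n\longrightarrow(\V_n)'\longrightarrow\mathsf U_n\longrightarrow0\,.
\]
\end{cor}

\begin{proof}
Let $\V_n\otimes\Theta$ be the largest $\V_n$-isotypic quotient of $\Po$. As $e_{a,b}$ generates $M_{a,b}$, only types in $T(\V_n)$ occur in $\Theta$, each at most once. By Theorem \ref{thm:residues} they all occur in a quotient of $\Rr_n$. So $\Theta=\theta(\V_n)$ in the first case. In the second case $\Theta$ is a non-split extension with submodule $\mathsf U_n$ and quotient $\mathsf F_n$. The residue form shows that each composition factor is its own hermitian dual. Hence the hermitian dual of $\V_n\otimes\Theta$ has the structure claimed, and its proper submodules are finite dimensional.

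The distributions $u_{\V_n}$ are killed by the annihilator of $\V_n$ in $\mathcal U(\g)$. So $\V_n\otimes(\V_n)'$ embeds in this dual, and it suffices to see that the $u_{\V_n}$ span an infinite dimensional space. A small non-negative bump function $u$ at $x$ has $u_{\V_n}(x)\ne0$, and $u_{\V_n}$ vanishes off $\G\cdot\operatorname{supp}u$. A $2\times2$ minor is a non-constant $\G$-invariant function, so infinitely many of the $u_{\V_n}$ can be chosen with disjoint supports.
\end{proof}

\begin{thebibliography}{How89b}

\bibitem[Aom77]{Aom} K.~Aomoto. Analytic structure of Schl\"afli function. \emph{Nagoya Math. J.}, 68:1--16, 1977.

\bibitem[Ati70]{Ati} M.~F. Atiyah. Resolution of singularities and division of distributions. \emph{Comm. Pure Appl. Math.}, 23:145--150, 1970.

\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real algebraic geometry}. Springer, 1998.

\bibitem[BG69]{BG} I.~N. Bernstein and S.~I. Gelfand. Meromorphic property of the functions $P^\lambda$. \emph{Funct. Anal. Appl.}, 3:68--69, 1969.

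\bibitem[BPP22]{BPP} R.~Bramati, A.~Pasquale, and T.~Przebinda. The resonances of the Capelli operators for small split orthosymplectic dual pairs. arXiv:2208.01759.

\bibitem[DZ19]{DZ19} S.~Dyatlov and M.~Zworski. \emph{Mathematical theory of scattering resonances}. Amer. Math. Soc., 2019.

\bibitem[Fol89]{Fol} G.~B. Folland. \emph{Harmonic analysis in phase space}. Princeton University Press, 1989.

\bibitem[FS23]{FS} J.~Frahm and P.~Spilioti. Resonances and residue operators for pseudo-Riemannian hyperbolic spaces. arXiv:2303.04780.

\bibitem[GK01]{GK} W.~Groenevelt and E.~Koelink. Meixner functions and polynomials related to Lie algebra representations. arXiv:math/0109201.

\bibitem[HC75]{HC75} Harish-Chandra. Harmonic analysis on real reductive groups I. \emph{J. Funct. Anal.}, 19:104--204, 1975.

\bibitem[HC76]{HC76} Harish-Chandra. Harmonic analysis on real reductive groups III. \emph{Ann. of Math.}, 104:117--201, 1976.

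\bibitem[He06]{He} H.~He. Functions on symmetric spaces and oscillator representations. arXiv:math/0605595.

\bibitem[Hir64]{Hir} H.~Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero I, II. \emph{Ann. of Math.}, 79:109--326, 1964.

\bibitem[How89a]{HowR} R.~Howe. Remarks on classical invariant theory. \emph{Trans. Amer. Math. Soc.}, 313:539--570, 1989.

\bibitem[How89b]{HowT} R.~Howe. Transcending classical invariant theory. \emph{J. Amer. Math. Soc.}, 2:535--552, 1989.

\bibitem[HP09]{HP09} J.~Hilgert and A.~Pasquale. Resonances and residue operators for symmetric spaces of rank one. \emph{J. Math. Pures Appl.}, 91:495--507, 2009.

\bibitem[HPP14]{HPP} J.~Hilgert, A.~Pasquale, and T.~Przebinda. Resonances for the Laplacian on Riemannian symmetric spaces: the case of $\mathrm{SL}(3,\R)/\mathrm{SO}(3)$. arXiv:1411.6527.

\bibitem[HT93]{HT} R.~Howe and E.-C. Tan. Homogeneous functions on light cones: the infinitesimal structure of some degenerate principal series representations. \emph{Bull. Amer. Math. Soc.}, 28:1--74, 1993.

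\bibitem[HW86]{HW} R.~A. Herb and J.~A. Wolf. The Plancherel theorem for general semisimple groups. \emph{Compositio Math.}, 57:271--355, 1986.

\bibitem[KV95]{KV} A.~W. Knapp and D.~A. Vogan. \emph{Cohomological induction and unitary representations}. Princeton University Press, 1995.

\bibitem[Mal74]{Mal} B.~Malgrange. Int\'egrales asymptotiques et monodromie. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 7:405--430, 1974.

\bibitem[MV05]{MV05} R.~Mazzeo and A.~Vasy. Analytic continuation of the resolvent of the Laplacian on symmetric spaces of noncompact type. \emph{J. Funct. Anal.}, 228:311--368, 2005.

\bibitem[MW00]{MW00} R.~J. Miatello and C.~E. Will. The residues of the resolvent on Damek--Ricci spaces. \emph{Proc. Amer. Math. Soc.}, 128:1221--1229, 2000.

\bibitem[Nil65]{Nil} N.~Nilsson. Some growth and ramification properties of certain integrals on algebraic manifolds. \emph{Ark. Mat.}, 5:463--476, 1965.

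\bibitem[Prz96]{Prz} T.~Przebinda. The duality correspondence of infinitesimal characters. \emph{Colloq. Math.}, 70:93--102, 1996.

\bibitem[Rep78]{Rep} J.~Repka. Tensor products of unitary representations of $\mathrm{SL}_2(\R)$. \emph{Amer. J. Math.}, 100:747--774, 1978.

\bibitem[Rob23]{Rob} S.~Roby. Resonances of the d'Alembertian on the Anti-de Sitter space $\mathrm{SO}_e(2,2)/\mathrm{SO}_e(2,1)$. arXiv:2305.05922.

\bibitem[Sak16]{Sak} Y.~Sakellaridis. Plancherel decomposition of Howe duality and Euler factorization of automorphic functionals. arXiv:1610.06202.

\bibitem[Str05]{Str05} A.~Strohmaier. Analytic continuation of resolvent kernels on noncompact symmetric spaces. \emph{Math. Z.}, 250:411--425, 2005.

\bibitem[Var77]{Var} V.~S. Varadarajan. \emph{Harmonic analysis on real reductive groups}. Lecture Notes in Math. 576, Springer, 1977.

\bibitem[Wal88]{Wal} N.~Wallach. \emph{Real reductive groups I}. Academic Press, 1988.

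\end{thebibliography}

\end{document}
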